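\documentclass[oneside,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

\title[A central limit theorem without ergodicity]{A Central Limit Theorem without Ergodicity\\ for Non-Homogeneous Markov Chains\\ and the Limit Laws of Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

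\begin{abstract}
We prove a central limit theorem for temporally non-homogeneous Markov chains that need not forget their past. For a chain with $N$ states and arbitrary transition matrices, the centered total reward is within a bounded Cram\'er distance of a variance mixture of normal laws. The bound depends only on $N$, the size of the rewards, and the span of the value functions. The theorem extends to Borel state spaces under Doeblin's condition, and it implies the theorems of Dobrushin and of Arlotto and Steele. We also determine how fast $N$ may grow: with bounded rewards and span and a variance of order $n$, the sharp condition is $N=o(\sqrt n)$. As a consequence, we identify all limit laws of the optimal total reward of communicating finite state Markov decision problems with time-varying data and diverging variance. After an arbitrarily small random perturbation of the rewards, the limit is almost surely normal if the variance grows faster than $\log n$.

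\medskip
\noindent{\sc Mathematics Subject Classification (2020)}: Primary: 60F05, 60J05, 90C40; Secondary: 60G42, 90B05, 90C39.

\medskip
\noindent{\sc Key Words:} non-homogeneous Markov chain, central limit theorem, normal variance mixture, Doeblin's condition, Markov decision problem, branching program.
\end{abstract}

\maketitle

\section{Realized Rewards and Their Limit Laws}\label{se:intro}

Backward induction maximizes the expected total reward of a finite horizon Markov decision problem (MDP), but it says little about the reward that is actually collected. \citet{AS} asked when this random reward is asymptotically normal, and they gave an answer by extending the central limit theorem of \citet{Dob}. Their theorem needs a lower bound on the ergodic coefficient of the optimally controlled chain.

Such a bound is a property of the solution rather than of the problem. It usually has to be extracted from the structure of the optimal policy, and it can be false. A decision maker who is able to move between any two states may never find it worthwhile to do so.

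Earlier work does not settle what happens in that case. The limit theory for MDPs that goes back to \citet{Mandl} concerns stationary or asymptotically stationary policies. The recent study of \citet{SCM} gives limit theorems for stationary policies and concentration inequalities for finite horizons. For non-homogeneous chains, the results of \citet{SV}, \citet{Pel}, \citet{DS}, and \citet{HPW} rest on contraction, mixing, or ellipticity. \citet{VN} give a sufficient condition for a normal limit that allows the minimal ergodic coefficient to vanish. Without ergodicity, however, the limit need not be normal, so one first has to ask which limits are possible.

Here we answer that question. The possible limits are exactly the variance mixtures of centered normal laws, and in a communicating MDP this conclusion needs no information about the structure of the optimal policy.

\subsection*{A Class of Reward Processes}

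Let $U_1,\dots,U_n$ be independent random elements of Borel spaces, which we call innovations. On a Borel space $\X$, starting from a fixed $X_0$, consider the states, rewards, and total reward
\begin{equation}\label{eq:model}
X_k=T_k(X_{k-1},U_k),\qquad Z_k=f_k(X_{k-1},U_k),\qquad S=\sum_{k=1}^n Z_k,
\end{equation}
where $T_k$ and $f_k$ are Borel maps and $|f_k|\le C$. Every Markov chain on $\X$ whose rewards depend on its transitions can be written this way. A random initial state can be treated as a first step.

We write $K_k$ for the kernel of step $k$, $K_{j,k}=K_{j+1}\cdots K_k$, and $\E_k$ for conditional expectation given the history through step $k$. With $\Osc(h)=\sup h-\inf h$, the \emph{value functions} and their \emph{span} are
$$
h_k(x)=\E\Big[\sum_{j>k}Z_j\,\Big|\,X_k=x\Big],\qquad B=\max_{0\le k\le n}\Osc(h_k).
$$
The martingale differences $d_k=Z_k+h_k(X_k)-h_{k-1}(X_{k-1})$ sum to $S-\E S$. We set
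$$
v_k=\E_{k-1}[d_k^2],\qquad V=\sum_{k=1}^n v_k,\qquad \sigma^2=\Var[S]=\E V .
$$

\subsection*{Ergodic Coefficients of Higher Order}

The \emph{overlap} of two probability measures is $1-\|\mu-\nu\|_{\rm TV}$, the total mass of $\mu\wedge\nu$. For $N\ge1$ we define
$$
\alpha_N(K)=\inf_{x_0,\dots,x_N\in\X}\ \max_{i\ne j}\big\{1-\|K(x_i,\cdot)-K(x_j,\cdot)\|_{\rm TV}\big\},
$$
where the points need not be distinct. Thus $\alpha_1(K)=1-\delta(K)$ is Dobrushin's ergodic coefficient, with $\delta(K)$ the contraction coefficient.

For $N>1$ one asks only that \emph{some two out of any $N+1$} starting points lead to overlapping laws. This allows closed classes, periodicity, and arbitrarily slow exchange between parts of the state space. In particular,
$$
\alpha_N(K)=1\quad\text{for every kernel on a space with at most $N$ points.}
$$
Lemma \ref{lm:doeblin} gives a lower bound under Doeblin's condition, and hence for kernels with bounded densities with respect to a probability measure.

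\subsection*{Main Results: A CLT without Ergodicity}

Throughout, $\xi$ is a standard normal variable that is independent of everything else. We compare laws by the Cram\'er distance
$$
\D(Y,Y')=\int_{-\infty}^\infty\{\P(Y\le x)-\P(Y'\le x)\}^2\,dx .
$$
Its square root is a metric, and $\D(Y/\sigma,Y'/\sigma)=\D(Y,Y')/\sigma$.

\begin{theorem}[Mixed Normal Approximation]\label{th:main}
There is an absolute constant $\kappa$ such that, if $N\ge 1$ and $\min_k\alpha_N(K_k)\ge\alpha>0$, then
\begin{equation}\label{eq:main}
\D\big(S-\E S,\ \sqrt V\,\xi\big)\le \kappa^N\,(B+C/\alpha).
\end{equation}
In particular, the bound $\kappa^N(B+C)$ holds for every chain with $N$ states, whatever its horizon and its transition matrices.
\end{theorem}

For large state spaces one can trade the exponential factor for a dependence on the horizon.

\begin{theorem}[Large State Spaces]\label{th:large}
For every chain with at most $N$ states,
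\begin{equation}\label{eq:large}
\D\big(S-\E S,\ \sqrt V\,\xi\big)\le 17\,(B+2C)\,(Nn)^{1/3}.
\end{equation}
\end{theorem}

Now consider a sequence of chains indexed by the horizon $n$, where all of the data may depend on $n$.

\begin{corollary}[Limit Laws and a Criterion for Normality]\label{cor:main}
Suppose that $\sigma_n>0$ and that the right side of \eqref{eq:main} or of \eqref{eq:large} is $o(\sigma_n)$. Along any subsequence, $(S_n-\E S_n)/\sigma_n$ converges in distribution if and only if $V_n/\sigma_n^2$ does. If $W$ is the limit of the latter, then $\E W\le1$ and
$$
\frac{S_n-\E S_n}{\sigma_n}\Longrightarrow \sqrt W\,\xi .
$$
Moreover, the following are equivalent:
\begin{enumerate}
\item $(S_n-\E S_n)/\sigma_n\Longrightarrow \xi$;
\item $V_n/\sigma_n^2\to1$ in probability;
\item $\E|S_n-\E S_n|/\sigma_n\to\sqrt{2/\pi}$.
\end{enumerate}
\end{corollary}

\begin{remark}[Sharpness]\label{rm:sharp}
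Suppose that $B$ and $C$ are bounded and $\sigma_n\to\infty$. The corollary then applies to all chains with at most $c\log\sigma_n$ states, for an absolute $c>0$. If $\sigma_n^2$ is of order $n$, it applies to all chains with $o(\sqrt n)$ states. Section \ref{se:sharp} gives counterexamples with $O(\log\sigma_n)$ states and with $O(\sqrt n)$ states in these two settings. It also shows that every $W\ge0$ with $\E W\le1$ occurs with two states. Finally, $B$ cannot be dropped from the bounds: a chain that falls into one of two absorbing states can have $S=\pm n$.
\end{remark}

\subsection*{Plan of the Analysis}

Section \ref{se:earlier} compares these results with the earlier theorems. Section \ref{se:overlap} turns overlaps into couplings. In Section \ref{se:error} we reduce the approximation error to a single covariance, which is estimated in Section \ref{se:cov}. Section \ref{se:end} completes the proofs, and Section \ref{se:sharp} gives the examples. Sections \ref{se:mdp} and \ref{se:generic} treat dynamic programming.

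\section{On $N=1$ vs $N>1$ and the Earlier CLTs}\label{se:earlier}

\citet{AS} prove asymptotic normality when $\min_k\alpha_1(K_k)\ge\alpha$ and $C/\alpha=o(\sigma)$, and they show that this implies Dobrushin's theorem. The case $N=1$ is special because contraction controls the span and also forces $V$ to be nearly constant.

\begin{lemma}[Concentration of $V$]\label{lm:varV}
Suppose that $\delta(K_{j,j+\lambda})\le1/2$ for $0\le j\le n-\lambda$. Suppose also that $\E[v_{j+1}+\dots+v_{j+\lambda}\mid X_j=x]\le\beta$ for all $j$ and $x$, where $v_k=0$ for $k>n$. Then $\Var[V]\le4\beta\sigma^2$.
\end{lemma}

\begin{proof}
The functions $u_j(x)=\E[\sum_{k>j}v_k\mid X_j=x]$ satisfy $\Osc(u_j)\le\beta+\Osc(u_{j+\lambda})/2$, so $\Osc(u_j)\le2\beta$. Since $v_k$ is a non-negative function of $X_{k-1}$,
\[
\Var[V]\le2\sum_k\Cov\big(v_k,u_{k-1}(X_{k-1})\big)\le4\beta\sum_k\E v_k. \qedhere
\]
\end{proof}

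\subsection*{Recovering the Ergodic Case}

If $N=1$, then $\Osc(h_{k-1})\le2C+(1-\alpha)\Osc(h_k)$, so $B\le2C/\alpha$. A sum of $\lambda$ consecutive $d_k$ is bounded by $B+2\lambda C$. Hence Lemma \ref{lm:varV} applies with $\lambda=\lceil1/\alpha\rceil$ and $\beta=36C^2/\alpha^2$, and Corollary \ref{cor:main} gives a normal limit when $C/\alpha=o(\sigma)$.

Arlotto and Steele also let each reward depend on a fixed number $m$ of future states. To cover this, take successive disjoint $m$-tuples of states as the new states, and discard at most $m$ final rewards. Each new kernel factors through one of the old ones, so $\alpha$ is preserved and $C$ becomes $mC$.

\subsection*{Why the Martingale CLT Is Not Enough}

For a homogeneous chain under Doeblin's condition, one gets a finite normal mixture by conditioning on the ergodic class \citep[cf.][Chapter V]{Doob}. A non-homogeneous chain can split and merge throughout the horizon, and the innovations that produce the rewards can also decide where it goes. The martingale CLT with a random limiting variance \citep[Corollary 3.1]{HH} is then unavailable, since it needs nested filtrations and convergence of $V_n/\sigma_n^2$ in probability.

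The obstacle is real. A simple random walk stopped at $\pm H$ is a martingale with bounded increments, yet its final value has a two-point law. Its variance clock is tied to its position. Theorems \ref{th:main} and \ref{th:large} say that a chain with few states cannot keep track of its own martingale well enough to do this.

\subsection*{Sources of the Method}

That last statement is related to the \emph{coin problem} for read-once branching programs. The collision observation and the reduction of width by conditioning in Lemma \ref{lm:automaton} are due to \citet{BV}. They were refined by \citet{Steinberger} and by \citet{SVW}, who bound the first level Fourier mass of a program of width $N$ by $O(\log n)^{N-2}$. We need a version in which the weights depend on the state and a variance takes the place of $n$.

The proof of Theorem \ref{th:large} plays a mean difference against a second moment, as in the maximum overhang bound of \citet{PPTWZ}; a related potential is used by \citet{BRRY}. \citet{BGZ} found the exponent $1/3$ in the coin problem, and Section \ref{se:sharp} borrows their idea of a recursion that stores no stack.

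\section{On Overlaps and Coalescence}\label{se:overlap}

We begin with a way to check the hypothesis of Theorem \ref{th:main} on a general state space.

\begin{lemma}[Doeblin's Condition]\label{lm:doeblin}
Suppose that there are a probability measure $\mu$ and $0<\gamma<1$ such that $\mu(A)\le\gamma$ implies $K(x,A)\le1-\gamma$ for all $x$. Then $\alpha_N(K)\ge\gamma/N$ for $N\ge2/\gamma^2$. If every $K(x,\cdot)$ has a $\mu$-density bounded by $L$, one can take $\gamma=1/(2L)$.
\end{lemma}

\begin{proof}
The set where the absolutely continuous part of $K(x,\cdot)$ has density above $1/\gamma$, together with a null set that carries the singular part, has $\mu$-measure at most $\gamma$. So $K(x,\cdot)$ dominates a measure with mass at least $\gamma$ and density at most $1/\gamma$. For $N+1$ such densities $p_0,\dots,p_N$,
$$
\sum_{i<j}\int p_i\wedge p_j\,d\mu\ge\int\Big(\sum_jp_j-\max_jp_j\Big)d\mu\ge(N+1)\gamma-\frac1\gamma\ge\frac{(N+1)\gamma}2 .
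$$
Now divide by the number of pairs. The last assertion is immediate.
\end{proof}

\begin{definition}[Coalescence]
A chain is \emph{$(r,N)$-coalescent} if the following holds at each step $k<n$. For any set of at most $r$ sites $x$, one can draw copies $U_k^x$ of $U_k$, with a joint law that is measurable in the sites, so that with probability at least $1/2$ the points $T_k(x,U_k^x)$ occupy at most $N$ sites.
\end{definition}

The \emph{$\ell$-block chain} is obtained by grouping the steps into blocks of length $\ell$, with the last block possibly shorter. Its innovations are the corresponding blocks of innovations.

\begin{lemma}[Coalescence of Blocks]\label{lm:coalesce}
If $\min_k\alpha_N(K_k)\ge\alpha$ and $\ell=\lceil2(N+2)/\alpha\rceil$, then the $\ell$-block chain is $(2N+2,N)$-coalescent.
\end{lemma}

\begin{proof}
Start a particle at each site, and let particles at the same site share their innovations. While more than $N$ sites are occupied, some two of them have transition laws with overlap at least $\alpha$. Couple the next states of the first such pair maximally, and draw each of the two innovations from its conditional law given the next state. Use independent innovations at all other sites. On Borel spaces these choices can be made measurably.

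Each particle receives independent innovations with the correct laws. Until at most $N$ sites remain, each step removes a site with conditional probability at least $\alpha$. The time this takes is therefore dominated by a sum of $N+2$ geometric variables with mean $1/\alpha$, and Markov's inequality completes the proof.
\end{proof}

\section{Connecting the Error to a Covariance}\label{se:error}

Fix $\ell\ge1$ and put $b=B+2\ell C$; we may assume $b>0$. In this section $X_k$, $\E_k$, and $n$ refer to the $\ell$-block chain. Let $D_k$ and $Q_k$ be the sums of the $d_j$ and of the $v_j$ over block $k$. They are functions of $X_{k-1}$ and the $k$th block innovation, and $S-\E S=\sum_kD_k$ and $V=\sum_kQ_k$. For every value of $X_{k-1}$ we have
\begin{equation}\label{eq:blocks}
|D_k|\le b,\quad \E_{k-1}D_k=0,\quad \E_{k-1}D_k^2=\E_{k-1}Q_k,\quad \E_{k-1}Q_k^2\le2b^2\,\E_{k-1}Q_k .
\end{equation}
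Indeed, given the past, a sum of at most $\ell$ consecutive $d_j$ has mean zero and oscillation at most $b$, so it is bounded by $b$. For the last inequality, write $Q_k^2\le2\sum_iv_i\sum_{j\ge i}v_j$, with both sums over the block. Given the history before step $i$, the mean of the inner sum is the second moment of $\sum_{j\ge i}d_j$, which is at most $b^2$.

The quantity to be estimated is
$$
\Delta(t)=\E e^{\ii t(S-\E S)}-\E e^{-t^2V/2},
$$
since Plancherel's identity gives
\begin{equation}\label{eq:plancherel}
\D(S-\E S,\sqrt V\xi)=\frac1{2\pi}\int_{-\infty}^\infty\frac{|\Delta(t)|^2}{t^2}\,dt .
\end{equation}
We fix $t$ with $0<z:=b|t|\le1$, and we put $s_k=t^2\,\E_{k-1}D_k^2$.

\subsection*{A Killed Chain}

After step $k<n$ we kill the chain with probability $1-e^{-t^2Q_k/2}$, using an extra independent uniform variable that is added to the history. After step $n$ we kill it with certainty. Let $\zeta$ be the last step taken, so that
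$$
\P(\zeta\ge k\mid U_1,\dots,U_n)=w_{k-1},\qquad\text{where } w_k=e^{-t^2(Q_1+\dots+Q_k)/2}.
$$
By \eqref{eq:blocks} and $1-e^{-x}\ge x-x^2/2$, on $\{\zeta\ge k\}$ the conditional probability that $\zeta=k$ is at least $s_k/2-z^2s_k/4\ge s_k/4$. Summing over $k>j$ gives
\begin{equation}\label{eq:s}
\E_j\sum_{j<k\le\zeta}s_k\le4 .
\end{equation}
This bound is what removes both $n$ and $\sigma$ from Theorem \ref{th:main}.

\subsection*{The Characteristic Function To-Go}

The variable
$$
\Psi_k=\E_k\,e^{\ii t(D_{k+1}+\dots+D_n)}
$$
is a function of $X_k$. It satisfies $|\Psi_k|\le1$, $\Psi_n=1$, and $\Psi_{k-1}=\E_{k-1}[e^{\ii tD_k}\Psi_k]$. We split its increments into a drift and a martingale part,
$$
\rho_k=\E_{k-1}\Psi_k-\Psi_{k-1},\qquad \eta_k=\Psi_k-\E_{k-1}\Psi_k .
$$

\begin{lemma}[Energy and Drift]\label{lm:energy}
With $A=\sum_{k\le\zeta}|\rho_k|$ one has
$$
\E\sum_{k\le\zeta}|\eta_k|^2\le10,\qquad \E A\le9,\qquad \|A\|_2\le13 .
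$$
\end{lemma}

\begin{proof}
Let $q_k=\E_{k-1}|e^{\ii tD_k}\Psi_k-\Psi_{k-1}|^2=\E_{k-1}|\Psi_k|^2-|\Psi_{k-1}|^2$. By telescoping, $\E_j\sum_{k>j}q_k\le1$. Since $|e^{\ii tD_k}-1|\le|tD_k|$,
$$
\E_{k-1}|\eta_k|^2\le\E_{k-1}|\Psi_k-\Psi_{k-1}|^2\le2q_k+2s_k,
$$
and \eqref{eq:s} gives the first bound. Next,
$$
-\rho_k=\E_{k-1}[(e^{\ii tD_k}-1)\eta_k]+\E_{k-1}[e^{\ii tD_k}-1]\,\E_{k-1}\Psi_k,
$$
so $|\rho_k|\le\{s_k(2q_k+2s_k)\}^{1/2}+s_k/2\le q_k+2s_k$. Thus $\E_j\sum_{j<k\le\zeta}|\rho_k|\le9$ for every $j$. Finally, $A^2\le2\sum_{k\le\zeta}|\rho_k|\sum_{k\le j\le\zeta}|\rho_j|$, and $|\rho_k|\1(\zeta\ge k)$ is known at time $k-1$. Hence $\E A^2\le18\,\E A\le162$.
\end{proof}

\begin{lemma}[Interpolation]\label{lm:interp}
One has $|\Delta(t)-R|\le7z$, where
$$
R=\E\sum_{k\le\zeta}(e^{\ii tD_k}-1)\,\eta_k .
$$
\end{lemma}

\begin{proof}
Telescoping $\E[w_k\Psi_k]$ from $k=0$ to $k=n$ gives
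$$
\Delta(t)=\E\sum_{k\le\zeta}\big(e^{\ii tD_k}-e^{-t^2Q_k/2}\big)\Psi_k .
$$
Consequently
$$
\Delta(t)-R=\E\sum_{k\le\zeta}\E_{k-1}\big[e^{\ii tD_k}-e^{-t^2Q_k/2}\big]\,\E_{k-1}\Psi_k+\E\sum_{k\le\zeta}\big(1-e^{-t^2Q_k/2}\big)\eta_k .
$$
By Taylor's formula and \eqref{eq:blocks}, the $k$th term of the first sum has modulus at most $(z/6+z^2/4)s_k$. By \eqref{eq:s}, that sum contributes at most $2z$. Also $\E_{k-1}(t^2Q_k/2)^2\le z^2s_k/2$, so the Cauchy--Schwarz inequality bounds the second contribution by $(2z^2)^{1/2}10^{1/2}\le5z$.
\end{proof}

To recognize $R$ as a covariance, set
\begin{equation}\label{eq:GF}
G=\sum_{k\le\zeta}\big(e^{\ii tD_k}-\E_{k-1}e^{\ii tD_k}\big),\qquad F=\Psi_\zeta-\sum_{k\le\zeta}\rho_k .
\end{equation}
Since $F=\Psi_0+\sum_{k\le\zeta}\eta_k$, orthogonality of martingale differences gives $R=\E[GF]$. The Cauchy--Schwarz inequality shows only that $R=O(1)$, and for the stopped random walk nothing better is true. We must now use the limited memory of the chain.

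\section{Covariance Estimates}\label{se:cov}

In this section $F=\sum_kf_k(X_{k-1},U_k)$ is any bounded real additive functional of a chain, and
$$
F^*=\sum_k|f_k(X_{k-1},U_k)| .
$$
We show that, for a martingale additive functional $G$ with bounded increments, the factor $\|G\|_2$ in the bound $|\E[GF]|\le\|G\|_2\|F^*\|_2$ can be replaced by a multiple of an arbitrarily small power of itself.

\subsection*{Chains Driven by Signs}

An \emph{automaton of width $N$} is a chain \eqref{eq:model} whose innovations are fair signs $\epsilon_k$ and which has at most $N$ reachable states at each time $k<n$.

\begin{lemma}[Covariances for Automata]\label{lm:automaton}
For an automaton of width $N$, let $G=\sum_ka_k(X_{k-1})\epsilon_k$ with $|a_k|\le1$. Then, for $0<\theta\le1/2$,
$$
|\E[GF]|\le(5/\theta)^{N-1}\,(\E G^2)^\theta\,\|F^*\|_2 .
$$
\end{lemma}

\begin{proof}
Put $\tau=\E G^2=\sum_k\E a_k^2$ and $\Lambda_N=(5/\theta)^{N-1}$. By adding unreachable states, we may take the state set to be $\{1,\dots,N\}$ at each time $k<n$. Let $\varphi_k(x)=\E[\sum_{j>k}f_j\mid X_k=x]$, so $\varphi_n=0$, and write $T_k^\pm=T_k(\cdot,\pm1)$.

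At any $(k,x)$ we may exchange the labels of the two outgoing transitions, together with their values of $f_k$, and change the sign of $a_k(x)$. This preserves the joint law of $(G,F,F^*)$. We may therefore assume that
\begin{equation}\label{eq:order}
\varphi_k(T_k^+x)\ge\varphi_k(T_k^-x)\quad\text{for all $k$ and $x$.}
\end{equation}
Call $k$ \emph{active} if this inequality is strict for some $x$. An active time is less than $n$.

If $k$ is inactive, then $\E[a_k\epsilon_kF]=\E[a_k\epsilon_kf_k]$. The inactive times thus contribute at most
\begin{equation}\label{eq:inactive}
\E\big[F^*\max_k|a_k|\big]\le\min(1,\tau)^{1/2}\|F^*\|_2\le\tau^\theta\|F^*\|_2 .
\end{equation}
For $N=1$ no time is active and the lemma follows. We proceed by induction on $N$.

If $k$ is active, then $T_k^+$ and $T_k^-$ cannot both be bijections, as one sees by summing \eqref{eq:order} over $x$. So we can fix a sign $e_k$ for which $T_k(\cdot,e_k)$ takes at most $N-1$ values.

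List the active times in increasing order, and split them into two classes by the parity of their place in the list. Let $c_1<\dots<c_r$ be one class. For $i<r$, exactly one active time $k$ lies strictly between $c_i$ and $c_{i+1}$, and we say that \emph{gate $i$ is closed} if $\epsilon_k=e_k$. Gate $r$ is always closed. Define
$$
J_i=\min\{j\ge0:\text{gate }i+j\text{ is closed}\},\qquad I_j=\{c_i:J_i=j\},
$$
and let $G_j=\sum_{k\in I_j}a_k(X_{k-1})\epsilon_k$. Let $\Env_j$ be generated by $I_j$ and by the signs at the times outside $I_j$. The set $I_j$ is determined by the signs of the other class. Hence, given $\Env_j$, the signs in $I_j$ are still independent and fair.

There is a closed gate between any two members $c_i<c_{i'}$ of $I_j$, since otherwise $J_i=J_{i'}+i'-i$. So, given $\Env_j$, at most $N-1$ states are reachable just before each time in $I_j$, and only one is reachable before the first of them. Merge each step in $I_j$ with the frozen steps that follow it. The result is an automaton of width $N-1$. Up to a constant, $F$ is an additive functional of this automaton whose absolute sum is at most $F^*$. By induction,
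$$
|\E[G_jF\mid\Env_j]|\le\Lambda_{N-1}\,\E[G_j^2\mid\Env_j]^\theta\,\E[(F^*)^2\mid\Env_j]^{1/2}.
$$
Since $2\theta\le1$, the inequalities of Cauchy--Schwarz and Jensen give
\begin{equation}\label{eq:average}
|\E[G_jF]|\le\Lambda_{N-1}(\E G_j^2)^\theta\|F^*\|_2 .
\end{equation}

The variable $J_i$ depends only on signs after time $c_i$, so it is independent of $X_{c_i-1}$. Also $\P(J_i=j)\le2^{-j}$. Therefore
$$
\E G_j^2=\sum_i\E[a_{c_i}^2\1(J_i=j)]\le2^{-j}\tau .
$$
Now sum \eqref{eq:average} over $j\ge0$ and over both classes, using $1-2^{-\theta}\ge\theta/2$, and add \eqref{eq:inactive}. This proves the bound with the constant $1+4\Lambda_{N-1}/\theta\le\Lambda_N$.
\end{proof}

\subsection*{Coalescent Chains}

A coalescent chain may have uncountably many states, but after suitable conditioning it becomes an automaton.

\begin{proposition}[Covariances for Coalescent Chains]\label{pr:cov}
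For a $(2N,N)$-coalescent chain, let $G=\sum_kg_k(X_{k-1},U_k)$, where $|g_k|\le1$ and $\E g_k(x,U_k)=0$ for all $x$. If $\E G^2\le\tau$, $\tau\ge1$, and $0<\theta\le1/2$, then
$$
|\E[GF]|\le2\,(5/\theta)^N\,\tau^{2\theta}\,\|F^*\|_2 .
$$
\end{proposition}

\begin{proof}
Let $\lambda=2+\lfloor\log_2\tau\rfloor$, so that $2^{-(\lambda-1)}\le1/\tau$ and $\lambda\le2\tau^\theta/\theta$. Fix a residue class $k_1<k_2<\cdots$ modulo $\lambda$ in $\{1,\dots,n\}$. \emph{Stage $j$} consists of the steps from $k_j$ through $\min(k_j+\lambda-1,n)$.

\smallskip
\textsc{The environment.} Run the chain to time $k_1-1$ and let $\mathcal A_1=\{X_{k_1-1}\}$. Suppose that stage $j$ begins with a set $\mathcal A_j$ of at most $N$ sites. For each $x\in\mathcal A_j$, create two particles $(x,+)$ and $(x,-)$, and give them independent innovations at step $k_j$. Move these particles through the remaining steps of the stage by the coalescent coupling, with shared innovations for particles at the same site.

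The stage \emph{succeeds} if the particles end on at most $N$ sites, and the last stage is always declared a success. After a success, $\mathcal A_{j+1}$ is the set of all endpoints. After a failure, we draw a fresh fair sign $\epsilon_j'$ and let $\mathcal A_{j+1}$ be the set of endpoints of the particles $(x,\epsilon_j')$. Either way, the next stage begins with at most $N$ sites.

Given all draws through step $k_j$, the probability of failure is at most $2^{-(\lambda-1)}\le1/\tau$. Let $\Env$ be generated by the whole construction.

\smallskip
\textsc{The path.} Take fair signs $\epsilon_j$, independent of each other and of $\Env$. Put $\tilde\epsilon_j=\epsilon_j$ if stage $j$ succeeds and $\tilde\epsilon_j=\epsilon_j'$ if it fails. When the path enters stage $j$ at $x\in\mathcal A_j$, it follows the particle $(x,\tilde\epsilon_j)$, and so it enters the next stage in $\mathcal A_{j+1}$.

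The sign $\tilde\epsilon_j$ is fair. It is independent of the innovations of stage $j$ and of all draws and signs of earlier stages. Each particle's innovation has the correct law given all earlier draws. The selected path therefore has the law of the chain, and we compute $F$ and $G$ along it.

\smallskip
\textsc{Symmetrization.} Let $g_j^\pm$ be the values of $g_{k_j}$ for the two particles that start at $X_{k_j-1}$, and let $a_j=(g_j^+-g_j^-)/2$. Then $|a_j|\le1$ and $\E a_j^2=\frac12\E g_{k_j}^2$, so $\sum_j\E a_j^2\le\tau$.

Given the draws through step $k_j$ and the signs $\tilde\epsilon_1,\dots,\tilde\epsilon_j$, the later innovations along the path are independent with the correct laws. It follows that the step $k_j$ innovation of the unselected one of these two particles is independent of the entire sequence of selected innovations. Its value of $g_{k_j}$ is thus orthogonal to $F$. Subtracting it gives $\E[g_{k_j}F]=2\,\E[\tilde\epsilon_ja_jF]$. Hence
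$$
\sum_j\E[g_{k_j}F]=2\,\E[G'F]+2\,\E[G''F],
$$
where $G'$ and $G''$ are the sums of $\tilde\epsilon_ja_j$ over the successful and the failed stages.

\smallskip
\textsc{The estimates.} Both sums have orthogonal terms. Since $a_j$ is determined by step $k_j$, we get $\E (G')^2\le\tau$ and $\E(G'')^2\le1$. In particular, $|\E[G''F]|\le\|F^*\|_2$.

Given $\Env$, merge each successful stage with the failed stages that follow it. This produces an automaton of width $N$ driven by the $\epsilon_j$. Lemma \ref{lm:automaton}, averaged as in \eqref{eq:average}, gives $|\E[G'F]|\le(5/\theta)^{N-1}\tau^\theta\|F^*\|_2$.

Each residue class thus contributes at most $4(5/\theta)^{N-1}\tau^\theta\|F^*\|_2$, and there are at most $2\tau^\theta/\theta$ classes.
\end{proof}

\section{Completion of the Proofs}\label{se:end}

\subsection*{Proof of Theorem \ref{th:main}}

Take $\ell$ as in Lemma \ref{lm:coalesce}. Then $\ell\le7N/\alpha$ and $b\le B+14NC/\alpha$. Represent the killing in Section \ref{se:error} by one additional absorbing state. The killed block chain is $(2N+2,N+1)$-coalescent, and the variables $G$ and $F$ of \eqref{eq:GF} are complex additive functionals of it.

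The increments of $G$ are bounded by $2z$, and $\E|G|^2\le4$ by \eqref{eq:s}. Also $F^*\le1+A$, so $\|F^*\|_2\le14$ by Lemma \ref{lm:energy}. Apply Proposition \ref{pr:cov} to the real and imaginary parts of $G/(2z)$ and $F$, with $N+1$ in place of $N$, $\tau=z^{-2}$, and $\theta=1/16$. We obtain
$$
|R|\le4\cdot2z\cdot2\cdot80^{N+1}z^{-1/4}\cdot14=224\cdot80^{N+1}z^{3/4}.
$$
By Lemma \ref{lm:interp}, $|\Delta(t)|\le231\cdot80^{N+1}(b|t|)^{3/4}$ when $b|t|\le1$. Elsewhere we use $|\Delta(t)|\le2$. The identity \eqref{eq:plancherel} then gives
$$
\D(S-\E S,\sqrt V\xi)\le\frac b\pi\big(2\cdot231^2\cdot80^{2N+2}+4\big),
$$
which implies \eqref{eq:main}. \qed

\subsection*{Proof of Theorem \ref{th:large}}

Take $\ell=1$, so that $b=B+2C$. Put
$$
p_{k,x}=\P(\zeta\ge k,\,X_{k-1}=x),\qquad m_{k,x}=\E\big[|\eta_k|\,\big|\,X_{k-1}=x\big].
$$
Then $|R|\le z\sum p_{k,x}m_{k,x}$, and Lemma \ref{lm:energy} gives $\sum p_{k,x}m_{k,x}^2\le10$. We claim that also
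\begin{equation}\label{eq:two}
\sum_{k,x}p_{k,x}^2\,m_{k,x}\le20 .
\end{equation}

Run two independent copies of the killed chain, marking the second with primes, and let $Y_k=\Psi_{k\wedge\zeta}-\Psi'_{k\wedge\zeta'}$. By Jensen's inequality, the conditional mean of
$$
\big|Y_{k-1}+\eta_k\1(\zeta\ge k)-\eta_k'\1(\zeta'\ge k)\big|
$$
given both histories is at least $|Y_{k-1}|$. If both copies are alive and at the same state $x$, then $Y_{k-1}=0$, and averaging over $\eta_k'$ first shows that the conditional mean is at least $m_{k,x}$. Restoring the drifts, we find
$$
\E|Y_k|\ge\E|Y_{k-1}|+\sum_xp_{k,x}^2m_{k,x}-2\,\E\big[|\rho_k|\1(\zeta\ge k)\big].
$$
Since $|Y_n|\le2$ and $\E A\le9$, summation over $k$ proves \eqref{eq:two}.

There are at most $Nn$ pairs $(k,x)$, so H\"older's inequality gives
$$
\sum p_{k,x}m_{k,x}\le\Big(\sum p_{k,x}^2m_{k,x}\Big)^{1/3}\Big(\sum p_{k,x}m_{k,x}^2\Big)^{1/3}(Nn)^{1/3}\le6(Nn)^{1/3}.
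$$
With $M=13\,b\,(Nn)^{1/3}$, Lemma \ref{lm:interp} now gives $|\Delta(t)|\le\min(M|t|,2)$ for all $t$. By \eqref{eq:plancherel}, the distance is at most $4M/\pi\le17\,b\,(Nn)^{1/3}$. \qed

\subsection*{Proof of Corollary \ref{cor:main}}

The cube of the L\'evy distance is at most $\D$. So $(S_n-\E S_n)/\sigma_n$ and $(V_n/\sigma_n^2)^{1/2}\xi$ have the same limits along any subsequence. The variables $V_n/\sigma_n^2$ have mean one, so they are tight and any limit $W$ has $\E W\le1$. The characteristic function $\E e^{-t^2W/2}$ of $\sqrt W\xi$ determines the law of $W$. This proves the first assertion and the equivalence of (1) and (2).

Along a subsequence with limit $W$, uniform integrability shows that the ratio in (3) tends to $\sqrt{2/\pi}\,\E\sqrt W$. Finally, $\E\sqrt W\le(\E W)^{1/2}\le1$, with equality throughout exactly when $W=1$ almost surely. \qed

\section{Two Constructions: The Results Are Sharp}\label{se:sharp}

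\subsection*{Every Mixture Occurs}

Let $W\ge0$ have $\E W\le1$. Let $\nu_n=n$ with probability $(1-\E W)/\sqrt n$, and otherwise let $\nu_n=\min(n,1+\lfloor\sqrt nW\rfloor)$. Then $\nu_n/\sqrt n\Rightarrow W$ and $\E\nu_n/\sqrt n\to1$.

Consider a chain with the two states ``running'' and ``stopped,'' which stops according to the hazard rates of $\nu_n$. While running, it earns independent fair signs. Here $C=1$, $B=0$, and $V_n=\nu_n$, so $S_n/\sigma_n\Rightarrow\sqrt W\xi$.

\subsection*{A Chain That Keeps Track of Its Reward}

The next construction simulates a stopped random walk with very few states.

\begin{proposition}[Lower Bounds]\label{pr:lower}
Let $H\ge2$ and $r\ge1$ be integers, and put $J=(200r)^2$. There is a chain with $N=r(2H+1)$ states, horizon $n\le(4J)^rH^{3r-1}$, $C=1$, and all value functions zero, such that $H^r/2\le\sigma\le2H^r$ and
$$
\D(S,\sqrt W\xi)\ge H^r/200\qquad\text{for every random variable }W\ge0 .
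$$
\end{proposition}

\begin{proof}
We build chains of levels $j=1,\dots,r$. Level $j$ has a horizon $n_j$, a total reward $S^{(j)}$, and an \emph{output}, which is a fair sign $s^{(j)}$ that can be read from the final state.

Level $1$ runs a simple random walk on $\{-H,\dots,H\}$ from $0$ for $JH^2$ rounds, with absorption at $\pm H$. Its rewards are the increments. One more step, with no reward, moves it to $s^{(1)}H$, where $s^{(1)}$ is the sign of its position, or a fair sign if the position is $0$.

Level $j+1$ has the states of level $j$ together with a new copy of $\{-H,\dots,H\}$. On the new copy it performs the same walk and the same final step, but each increment is now the output of a run of level $j$. Each round is divided into time slots, one for each interior position $y$ with the parity that the walk has at the start of that round. In the slot for $y$, a chain at $y$ moves to the initial state of level $j$, runs level $j$, and then moves to $y$ plus the output. A chain at any other position waits. The value of $y$ need not be stored, because the time determines it. Parity prevents a second move in the same round.

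Rewards are earned only inside runs of level $1$. From every state the next reward has mean zero, so the value functions vanish. There are at most $H$ slots per round, so $n_1\le2JH^2$ and $n_{j+1}\le JH^3(n_j+2)+1\le4JH^3n_j$.

Let $e_j=\|S^{(j)}/H^j-s^{(j)}\|_2$, and let $Y$ be the position of the level $j+1$ walk before its final step. The expected number of calls to level $j$ is at most $H^2$, so Wald's second identity gives $\|S^{(j+1)}/H^j-Y\|_2\le He_j$. The walk fails to be absorbed with probability at most $1/J$, so $\|Y-Hs^{(j+1)}\|_2\le HJ^{-1/2}$. Thus $e_{j+1}\le e_j+J^{-1/2}$, and likewise $e_1\le J^{-1/2}$. Hence $e_r\le1/200$. This gives the bounds on $\sigma$ and
$$
\D(S/H^r,s^{(r)})\le\E|S/H^r-s^{(r)}|\le1/200 .
$$

The distribution function of any $\sqrt W\xi$ is concave on $(0,\infty)$. Subtract it from the distribution function of a fair sign, and call the difference $u$. For $0<x<1/2$ we have $u(x)-2u(x+\frac12)+u(x+1)\ge\frac12$, so the squares of these three values of $u$ sum to at least $1/24$. Integration gives $\D(s^{(r)},\sqrt W\xi)\ge1/48$. Since $48^{-1/2}\ge2\cdot200^{-1/2}$, the triangle inequality and scaling complete the proof.
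\end{proof}

With $H=2$, the lower bound is $2^{N/5}/200$, so the exponential growth in Theorem \ref{th:main} is necessary. With $r$ fixed and $H\to\infty$, it is at least a constant multiple of $(Nn)^{1/3}$, so Theorem \ref{th:large} has the right order. With $r=1$, both $N$ and $\sigma$ are of order $\sqrt n$. This justifies Remark \ref{rm:sharp}.

\section{Communicating Decision Problems: All of the Limit Laws}\label{se:mdp}

In an MDP, the maps $T_k$ and $f_k$ of \eqref{eq:model} also depend on an action that is chosen before $U_k$ is seen. All of the data may vary with $k$, and $|f_k|\le C$. By an \emph{optimal policy} we mean a Markov policy, possibly randomized, that maximizes the expected remaining reward from every time and state among all policies. Backward induction produces such a policy whenever its maxima are measurably attained. Under an optimal policy the process has the form \eqref{eq:model}, and the $h_k$ are the Bellman value functions.

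\begin{definition}[Communication]
An MDP is \emph{$(\ell,p)$-communicating} if, for all $k\le n-\ell$, all states $x,y$, and every policy started from $y$ at time $k$, there is a policy started from $x$ at time $k$ such that the two laws of $X_{k+\ell}$ have overlap at least $p>0$. We write $D=\ell/p$.
\end{definition}

This condition concerns only what the decision maker is able to do. With finitely many states, it holds if each state can be reached from each state in exactly $\ell$ steps with probability at least $p$, using a policy chosen for that purpose. Indeed, one can draw a target from the law to be matched and then steer toward it.

\begin{theorem}[Limit Laws of the Optimal Total Reward]\label{th:mdp}
Let $S$ be the total reward of any optimal policy in an $(\ell,p)$-communicating MDP.
\begin{enumerate}
\item If there are $N$ states, then
$$
\D(S-\E S,\sqrt V\xi)\le CD\,\min\{3\kappa^N,\ 68(Nn)^{1/3}\}.
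$$
\item If, for each $k$, the transition laws of all states and actions have densities at most $L$ with respect to one probability measure $\mu_k$, then the distance is at most $\kappa_LCD$, where $\kappa_L$ depends only on $L$.
\end{enumerate}
Consequently, if $C$, $D$, and either $N$ or $L$ stay bounded while $\sigma_n\to\infty$, then Corollary \ref{cor:main} applies, and every limit law of $(S_n-\E S_n)/\sigma_n$ has the form $\sqrt W\xi$ with $\E W\le1$. Conversely, every such law is the limit for a sequence of $(1,1)$-communicating problems with two states, $C=1$, and unique optimal policies.
\end{theorem}

\begin{proof}
We bound the span by a time-varying form of the familiar diameter argument \citep[cf.][]{BT}. Compare the optimal policy from $y$ with a policy from $x$ that matches it for $\ell$ steps, as in the definition, and is optimal afterward. This gives
$$
\Osc(h_k)\le2\ell C+(1-p)\Osc(h_{k+\ell}).
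$$
Also $\Osc(h_k)\le2\ell C$ for $k>n-\ell$. Hence $B\le2CD$. Part (1) now follows from Theorems \ref{th:main} and \ref{th:large}. Part (2) follows from Theorem \ref{th:main} and Lemma \ref{lm:doeblin}, since the kernels of every Markov policy inherit the density bound.

For the converse, take the two-state chains of Section \ref{se:sharp}. In each state, add for each $y$ the action ``pay $1$ and move to $y$.'' By backward induction, the value functions remain zero and the new actions are strictly suboptimal.
\end{proof}

The same embedding applies to Proposition \ref{pr:lower}, so the restrictions on the number of states are also sharp for MDPs.

\subsection*{Inventory Management with Changing Demand}

\citet{AS} treat an inventory model with linear costs and identically distributed demands whose density obeys a unimodality condition. Their proof uses the base-stock form of the optimal policy. Theorem \ref{th:mdp} applies when no such form is available.

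Suppose that the demands are independent, with densities on $[0,J]$ that may change with time and are bounded by $\lambda$. From an inventory $x\in[-J,H]$, the manager orders up to a level in $[\max(x,0),H]$, and then the demand is subtracted. The cost in each period is any Borel function of the inventory, the order, and the demand that is bounded by $C$. This permits set-up costs, quantity discounts, and seasonal prices.

The density condition holds with $L=\lambda(H+J)$. To check communication, simulate the given policy on the observed demands. Order up to its level as soon as this is feasible, order nothing before then, and copy it afterward. The two systems agree at the latest in the period after cumulative demand reaches $H$. Each demand is at least $1/(2\lambda)$ with probability at least $1/2$, so we can take $\ell=\lceil2\lambda H\rceil+1$ and $p=2^{1-\ell}$.

Thus, for any optimal policy, the standardized total cost is within Cram\'er distance $O(1/\sigma_n)$ of a normal variance mixture.

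\section{An Application to Perturbed Problems:\\ Almost Sure Normality}\label{se:generic}

Theorem \ref{th:mdp} shows that mixtures cannot be avoided. We now show that they are exceptional, even when the data change arbitrarily with time.

Fix the data of an $(\ell,p)$-communicating MDP for all periods $k\ge1$, with $N$ states, finite action sets, and rewards bounded by $C$. Let $\varepsilon>0$, and let the variables $\omega_k(y)$ be independent and uniform on $[0,1]$. The \emph{perturbed problem} adds $\varepsilon\omega_k(X_k)$ to the reward of period $k$. The array $\omega$ is drawn once and is known to the decision maker, so means and variances are computed with $\omega$ fixed.

\begin{theorem}[CLT for Almost Every Problem]\label{th:generic}
For almost every $\omega$, and for any optimal policies of the perturbed problems with horizons $n=1,2,\dots$, one has
$$
\frac{S_n-\E S_n}{\sigma_n}\Longrightarrow\xi
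$$
along every sequence of horizons for which $\sigma_n^2/\log n\to\infty$.
\end{theorem}

The proof adapts the classical observation that a farthest point of a compact set is an exposed point.

\begin{proof}
For every $\omega$ and $n$, the span is at most $B_0=2(C+\varepsilon)D$. Fix an integer $L\ge32NB_0/\varepsilon$, and cut time into consecutive windows $(k,k+L]$.

Within one window, an initial state and a randomized Markov policy determine a pair $(r,\pi)$. Here $r$ is the expected unperturbed reward in the window, and $\pi\in[0,1]^{NL}$ lists the laws of $X_{k+1},\dots,X_{k+L}$. These pairs form a compact set that depends on neither $\omega$ nor $n$. Let $(r^*,\pi^*)$, with initial state $x^*$, maximize $r+\frac\varepsilon2|\pi|^2$, where $|\cdot|$ is the Euclidean norm. Every pair then satisfies
\begin{equation}\label{eq:exposed}
\tfrac\varepsilon2|\pi-\pi^*|^2\le r^*-r+\varepsilon\langle\pi^*,\pi^*-\pi\rangle .
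\end{equation}
Call the window \emph{good} if each of its $NL$ coordinates of $\omega$ is within $1/(32N)$ of the corresponding coordinate of $\pi^*$. Different windows are good independently, each with probability at least $(32N)^{-NL}$.

Consider a good window with $k+L\le n$, and let $(r,\pi)$ come from the optimal policy started at any state $x$ at time $k$. Optimality gives
\begin{align*}
r+\varepsilon\langle\omega,\pi\rangle&\ge h_k(x)-\max h_{k+L}\\
&\ge h_k(x^*)-\min h_{k+L}-2B_0\ \ge\ r^*+\varepsilon\langle\omega,\pi^*\rangle-2B_0 .
\end{align*}
Together with \eqref{eq:exposed} and $\|\pi-\pi^*\|_1\le2L$, this yields
$$
|\pi-\pi^*|^2\le\frac{4B_0}\varepsilon+2\langle\omega-\pi^*,\pi-\pi^*\rangle\le\frac L{8N}+\frac L{8N}.
$$
Any two initial states therefore give vectors with $|\pi-\pi'|^2\le L/N$. At some time in the window, their laws have squared Euclidean distance at most $1/N$, and hence total variation distance at most $1/2$. Later steps of the same Markov policy cannot increase that distance. So $\delta(K_{k,k+L})\le1/2$.

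By the Borel--Cantelli lemma, for almost every $\omega$ there are integers $\lambda_n=O(\log n)$ such that each interval of length $\lambda_n$ in $[0,n]$ contains a good window. Lemma \ref{lm:varV} applies with $\beta=\lambda_n(B_0+2C+2\varepsilon)^2$, and it gives $\Var[V_n]=O(\sigma_n^2\log n)=o(\sigma_n^4)$. Theorem \ref{th:mdp} and condition (2) of Corollary \ref{cor:main} complete the proof.
\end{proof}

\section{A Closing Observation}

In the classical theory the ergodic coefficient has three roles. It bounds the span of the value functions, it separates the martingale from its variance, and it makes that variance nearly constant. In a finite state decision problem, each role can be filled without assuming ergodicity. Optimality and communication give the first, the limited memory of the chain gives the second, and a small random perturbation gives the third.

What remains to be checked in an application is the growth of the variance. Once the variance diverges, every limit law of the standardized optimal reward is symmetric and unimodal, and the ratio of mean absolute deviation to standard deviation decides whether the limit is normal.

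\end{document}
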